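\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}[de]{Example}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\title[The asymptotic number of touching simplices]{Graham--Pollak matrices and the asymptotic number of touching simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_d$ be the largest number of pairwise touching $d$-simplices in $\R^d$. The conjecture $S_d=2^d$ was recently disproved. We prove that $S_d/2^d$ converges, and that its limit is the solution of an extremal problem on real matrices whose sign patterns are Graham--Pollak addressings of complete graphs. The proof shows that the requirement that the simplices actually meet has no asymptotic cost. The same construction solves the spherical problem: for $d\ge5$, the maximum on the $d$-sphere is exactly $2^{d+1}$.
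\end{abstract}

\maketitle

\section{Introduction}

An \emph{address} is a vector with entries in $\{+1,-1,0\}$. An \emph{addressing} of a graph gives each vertex an address, in such a way that the distance between two vertices is the number of positions where their addresses have opposite signs. Graham and Pollak \cite{GP} bounded the length of the addresses from below by the inertia of the distance matrix. This was the purpose of their formula $(-1)^{n-1}(n-1)2^{n-2}$ for the determinant of the distance matrix of a tree, which has since been proved combinatorially by Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas \cite{BEGLR}.

Addressings of complete graphs are also at the heart of an old problem in geometry. Two $d$-simplices in $\R^d$ \emph{touch} when their intersection has dimension $d-1$. Let $S_d$ be the largest size of a family of pairwise touching $d$-simplices. Recording on which side of each of its facet hyperplanes a simplex lies turns such a family into an addressing of a complete graph, an encoding that goes back to Baston \cite{Baston}.

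Bagemihl \cite{Bagemihl} conjectured in 1956 that $S_3=8$. Baston proved $S_3\le 9$, and Zaks \cite{Zaks91} settled the conjecture with the help of the Graham--Pollak theorem and a computer. In general,
\[
2^d\le S_d\le 2^{d+1},
\]
by results of Zaks \cite{Zaks81} and Perles \cite{Perles}. The upper bound has been refined through the study of addressings \cite{KP,K,GKP}. The lower bound was long expected to be the truth \cite{AZ}, until Grytczuk, Kisielewicz and Przes\l awski \cite{GKP} proved that $S_d\ge 9\cdot2^{d-3}$ for all $d\ge4$.

Their counterexample leaves two basic questions. Is there a constant $\lambda$ with $S_d\sim\lambda 2^d$? If so, which features of the geometry determine it? Zaks's doubling construction does not answer the first question, because it applies only to families that are stabbed by a line. As for the second, an addressing forgets two things: that the simplices are bounded, and that they meet.

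We prove (i) that the constant $\lambda$ exists, (ii) that it is the value of a problem in linear algebra, which retains boundedness and discards all the contacts, and (iii) that on the sphere, where boundedness is not required, the bound of Perles is attained. We do not determine the numerical value of $\lambda$.

The linear problem is the following.

\begin{de}\label{def:matrix}
Let $k\ge1$. A real matrix is a \emph{Graham--Pollak matrix of dimension $k$} if it has the following properties.
\begin{enumerate}
\item[(M1)] Any two rows have opposite signs in exactly one column.
\item[(M2)] Each row has exactly $k+1$ nonzero entries, and no nonzero vector of the row space has its support strictly contained in the support of a row.
\item[(M3)] The zero vector is not a convex combination of the rows.
\end{enumerate}
We write $G_k$ for the largest number of rows of such a matrix.
\end{de}

\begin{mainthm}\label{thm:limit}
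The sequence $S_d/2^d$ converges, and
\[
\lim_{d\to\infty}\frac{S_d}{2^d}=\sup_{k\ge1}\frac{G_k}{2^k}.
\]
\end{mainthm}

A Graham--Pollak matrix describes simplices that are pairwise separated by a common facet hyperplane, but that may be far apart. We must bring all of them into contact without lowering the ratio of their number to $2^d$. Thus the family has to double with every dimension that we add, while each doubling creates new pairs to be taken care of.

Three steps achieve this. First, we double the family without regard to contacts, keeping it stabbed by a flat of fixed dimension $k$. Second, once the ambient dimension reaches $2k$, the two halves of each further doubling can be made to cross completely, so that no new pair fails to touch. Third, each new dimension lets us translate all the hyperplanes independently. A suitable sequence of such translations repairs all the old pairs at once.

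The second step extends the doubling of Zaks \cite{Zaks81} from lines to flats. The idea that simplices standing on a hyperplane can touch above it, although their bases do not, is used in \cite{GKP} for one configuration in $\R^4$. The third step shows that enough extra dimensions make this possible for every configuration.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:layouts} introduces \emph{layouts}, which are addressings realized by simplicial cones, and Section~\ref{sec:matrices} identifies bounded layouts with Graham--Pollak matrices. We repair missing contacts in Section~\ref{sec:raising} and double layouts in Section~\ref{sec:doubling}. In Section~\ref{sec:limit} we combine the two operations and derive Theorem~\ref{thm:limit} from the following quantitative statement.

\begin{mainthm}\label{thm:transfer}
For all $k\ge1$ and $d\ge4k+1$,
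\[
2^{d-k}\,G_k\;\le\; S_d\;\le\; G_d .
\]
\end{mainthm}

Some extra dimensions are necessary, since $G_3\ge9$ while $S_3=8$. Finally, Section~\ref{sec:sphere} treats the sphere.

\begin{mainthm}\label{thm:sphere}
For $d\ge5$, the largest number of pairwise touching spherical $d$-simplices in $\mathbb S^d$ is $2^{d+1}$. Every family of this size tiles the sphere.
\end{mainthm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $I$ be a finite set of \emph{positions}. The \emph{support} $\supp a$ of $a\in\R^I$ is the set of positions where $a$ is nonzero, and the \emph{weight} of $a$ is the size of its support. Two addresses $a,b\in\{+1,-1,0\}^I$ \emph{clash} at $i$ if $a_ib_i=-1$. From now on, \emph{addressing} means addressing of a complete graph: a nonempty set of addresses, any two of which clash at exactly one position.

A \emph{simplicial cone} in a real vector space is the set where the members of a basis of linear forms are all nonnegative. A \emph{spherical $d$-simplex} is the intersection of the unit sphere $\mathbb S^d$ with a simplicial cone of $\R^{d+1}$. Two spherical $d$-simplices \emph{touch} when their intersection has dimension $d-1$.

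\subsection{The bound of Perles and Gordan's alternative}

A vector $x\in\{+1,-1\}^I$ \emph{extends} an address $a$ if $x_i=a_i$ for all $i\in\supp a$.

\begin{lem}[Perles \cite{Perles}]\label{lem:perles}
An addressing whose addresses all have weight $w$ has at most $2^w$ addresses. If it has exactly $2^w$, then every vector of $\{+1,-1\}^I$ extends one of them.
\end{lem}

\begin{proof}
Each address has $2^{|I|-w}$ extensions, and two addresses that clash have no common extension.
\end{proof}

We will use Gordan's alternative \cite[\S7.8]{Schrijver}: for a real matrix $A$, either the zero vector is a convex combination of the rows, or there is a vector $b$ such that all entries of $Ab$ are positive. We also use that finitely many nonzero polynomials on a real vector space are simultaneously nonzero at some point.

\section{Layouts}\label{sec:layouts}

We work with cones rather than simplices. A distinguished linear form $t$ keeps track of the Euclidean space $\{t=1\}$.

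\begin{de}\label{def:layout}
A \emph{layout} $\cL$ of dimension $d\ge1$ consists of a real vector space $E$ of dimension $d+1$, linear forms $t$ and $h_i$ ($i\in I$) on $E$, and an addressing $\cA\subseteq\{+1,-1,0\}^I$, such that for each $a\in\cA$:
\begin{enumerate}
\item[(L1)] the forms $h_i$ with $i\in\supp a$ are a basis of the dual space $E^*$;
\item[(L2)] the \emph{cell}
\[
C(a)=\{x\in E \;:\; a_ih_i(x)>0\text{ for all }i\in\supp a\}
\]
contains a vector at which $t$ is positive.
\end{enumerate}
The layout is \emph{bounded} if, for each $a\in\cA$, there are positive numbers $c_{a,i}$ with
\begin{equation}\label{eq:bounded}
t=\sum_{i\in\supp a}c_{a,i}\,a_i\,h_i .
\end{equation}
\end{de}

By (L1), all addresses have weight $d+1$, and each cell is a nonempty open cone. Hence (L1) and \eqref{eq:bounded} together imply (L2). Different positions are allowed to carry the same form.

Let $a,b\in\cA$ clash at $j$. A \emph{contact} of $a$ and $b$ is a vector $x\in E$ such that
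\begin{gather*}
h_j(x)=0,\qquad a_ih_i(x)>0\quad(i\in\supp a\setminus\{j\}),\\
b_ih_i(x)>0\quad(i\in\supp b\setminus\{j\}).
\end{gather*}
This notion does not involve $t$. A layout is \emph{neighborly} if every two of its addresses have a contact.

\begin{lem}\label{lem:dictionary}
Let $d\ge1$.
\begin{enumerate}
\item A neighborly layout of dimension $d$ with $m$ cells gives $m$ pairwise touching spherical $d$-simplices. If it is bounded, it also gives $m$ pairwise touching $d$-simplices in $\R^d$.
\item A family of $m$ pairwise touching spherical $d$-simplices gives an addressing with $m$ addresses of weight $d+1$. A family of $m$ pairwise touching $d$-simplices in $\R^d$ gives a bounded layout of dimension $d$ with $m$ cells.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The closures of the cells are simplicial cones. Let $a$ and $b$ clash at $j$, and let $x$ be a contact. The closures of $C(a)$ and $C(b)$ lie on opposite sides of the hyperplane $\ker h_j$, and both contain a neighborhood of $x$ in that hyperplane. Their intersection is therefore a cone of dimension $d$. Intersecting with the unit sphere gives the first claim.

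Suppose that the layout is bounded. By \eqref{eq:bounded}, the closure of $C(a)$ meets $\{t=1\}$ in a $d$-simplex, with barycentric coordinates $c_{a,i}a_ih_i$. Moreover, $t$ is positive at every contact. So these simplices pairwise touch.

(2) In both cases we are given simplicial cones of $\R^{d+1}$, any two of which intersect in a cone of dimension $d$. In the Euclidean case, they are the cones over the simplices placed in $\{t=1\}$. List the distinct hyperplanes spanned by their facets, and choose a form $h_i$ defining each of them. The address of a cone has entry $0$ at $i$ unless $\ker h_i$ is spanned by one of its facets. In that case, the entry is the sign of $h_i$ on the interior of the cone.

Two of the cones have disjoint interiors, so some linear hyperplane weakly separates them. Every such hyperplane contains their intersection, and hence is the span of that intersection. Thus the separating hyperplane is unique, and it contains a facet of each cone. This says that the two addresses clash exactly once. In the Euclidean case, \eqref{eq:bounded} holds because the barycentric coordinates of a simplex add up to $1$.
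\end{proof}

\section{Bounded layouts and Graham--Pollak matrices}\label{sec:matrices}

The coefficients in \eqref{eq:bounded} contain enough information to rebuild a bounded layout with the same addresses.

\begin{prop}\label{prop:matrix}
There is a bounded layout of dimension $k$ with $m$ cells if and only if there is a Graham--Pollak matrix of dimension $k$ with $m$ rows.
\end{prop}

\begin{proof}
Given a bounded layout, let $A$ be the matrix with rows indexed by $\cA$, with entries $A_{a,i}=c_{a,i}a_i$ for $i\in\supp a$, and with zeros elsewhere. It satisfies (M1), and its rows have weight $k+1$. For a combination $z=\sum_a\mu_aA_a$ of its rows, \eqref{eq:bounded} gives
\begin{equation}\label{eq:rowspace}
\sum_i z_ih_i=\Big(\sum_a\mu_a\Big)\,t .
\end{equation}
Since $t\ne0$, this proves (M3). If $\supp z\subseteq\supp b$ for some $b\in\cA$, then (L1), \eqref{eq:bounded} and \eqref{eq:rowspace} force $z=(\sum_a\mu_a)A_b$. This proves (M2).

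Conversely, let $A$ be a Graham--Pollak matrix of dimension $k$, with columns indexed by $I$. Let $\cA$ be the set of sign vectors of its rows. By (M3) and Gordan's alternative, we may rescale the rows by positive numbers and find $b\in\R^I$ such that every entry of $Ab$ is $1$.

Fix a row $A_a$, with support $J$. The vectors of the row space that are supported in $J$ are the multiples of $A_a$. Indeed, from any other such vector we could subtract a multiple of $A_a$ and contradict (M2). These vectors form the orthogonal complement, in $\R^J$, of the projection of $\ker A$ onto $\R^J$. That projection therefore has dimension $k$.

Consequently, there are $g^1,\dots,g^k\in\ker A$ whose restrictions to $J$ are linearly independent. This independence is guaranteed by the nonvanishing of a nonzero polynomial on $(\ker A)^k$. So one choice of $g^1,\dots,g^k$ works for all rows. On $E=\R^k\times\R$, define
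\[
h_i(u,t)=g^1_iu_1+\dots+g^k_iu_k+b_it .
\]
Then $\sum_iA_{a,i}h_i=t$, which is \eqref{eq:bounded}. The row $A_a$ is orthogonal to $g^1,\dots,g^k$ but not to $b$. Hence the restrictions of these $k+1$ vectors to $J$ are independent, which is (L1).
\end{proof}

\begin{ex}\label{ex:nine}
On $\R^4$, with coordinates $(u_1,u_2,u_3,t)$, consider the forms
\begin{align*}
f&=-3u_1-u_2, & p&=-2u_1-u_2-27u_3+26t,\\
g&=-6u_1+u_2-u_3+2t, & q&=-u_1-u_2-21u_3+20t,\\
&& r&=-u_1+u_2+12u_3-11t.
\end{align*}
A prime denotes the substitution $(u_1,u_3)\mapsto(-u_1,-u_3)$. Each row of the following table gives a combination of these forms and $u_3$, whose value is shown in the last column. Blank entries are zero.
\[
\begin{array}{rrrrrrrrrrr|r}
u_3&f&f'&g&g'&p&q&r&p'&q'&r'&\\ \hline
 &1&1&1&1& & & & & & &4t\\
244&-8& &1& &9& & & & & &236t\\
19& & &-2& & &5&7& & & &19t\\
20& & &-1& &7&-8& & & & &20t\\
6& &-3& & &-2& &-5& & & &3t\\
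-244& &-8& &1& & & &9& & &236t\\
-19& & & &-2& & & & &5&7&19t\\
-20& & & &-1& & & &7&-8& &20t\\
-6&-3& & & & & & &-2& &-5&3t
\end{array}
\]
Any two rows have opposite signs in exactly one column. The four forms used in a row span $t$, and modulo $t$ they span $u_1,u_2,u_3$. We thus have a bounded layout, and $G_3\ge9$.

By Theorem~\ref{thm:transfer}, this table gives $S_d\ge9\cdot2^{d-3}$ for $d\ge13$, with no contact to be checked. The bound itself is due to \cite{GKP}, where it is proved for all $d\ge4$.
\end{ex}

\section{Raising a layout}\label{sec:raising}

Let $\cL$ be a layout of dimension $d$, with the notation of Definition~\ref{def:layout}, and let $\beta^1,\dots,\beta^s\in\R^I$. The \emph{raising} $\cL[\beta^1,\dots,\beta^s]$ is the following layout on $E\times\R^s$. Its distinguished form is $(x,y)\mapsto t(x)$. The old positions carry the forms
\[
(x,y)\longmapsto h_i(x)+\beta^1_iy_1+\dots+\beta^s_iy_s\qquad(i\in I),
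\]
and $s$ new positions carry the forms $y_1,\dots,y_s$. Its addresses are the vectors $(a,+1,\dots,+1)$ with $a\in\cA$. Property (L1) is clear, and (L2) follows by taking the $y_r$ positive and small.

Thus the slice of the raising at height $y$ is a copy of the original arrangement in which each hyperplane has been translated by its own amount. Two cells only need to meet in one slice.

\begin{lem}\label{lem:persist}
If two addresses have a contact in $\cL$, then they have a contact in every raising of $\cL$.
\end{lem}

\begin{proof}
Let $x$ be a contact of two addresses that clash at $j$. By (L1), there is $z\in E$ with $h_j(z)=1$. For $\delta>0$, the form at position $j$ vanishes at
\[
\big(x-\delta(\beta^1_j+\dots+\beta^s_j)z,\ \delta,\dots,\delta\big).
\]
The new forms are positive there, and the other strict inequalities persist when $\delta$ is small.
\end{proof}

We say that $\cL$ can be \emph{repaired in $s$ steps} if some raising $\cL[\beta^1,\dots,\beta^s]$ is neighborly. For $s=0$, this means that $\cL$ is neighborly. By Lemma~\ref{lem:persist}, a neighborly layout can also be repaired in one step.

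The number of steps needed turns out to be independent of the number of cells.

\begin{prop}\label{prop:repair}
Every layout of dimension $d$ can be repaired in $d+1$ steps.
\end{prop}

\begin{proof}
For distinct $a,b\in\cA$, put $J=\supp a\cup\supp b$. Given $\beta^1,\dots,\beta^d\in\R^I$, consider the linear map
\[
\Phi_{a,b}\colon E\times\R^d\to\R^J,\qquad
(x,y)\mapsto\Big(h_i(x)+\sum_{r=1}^d\beta^r_iy_r\Big)_{i\in J}.
\]
Some choice of the $\beta^r$ makes $\Phi_{a,b}$ surjective. Indeed, by (L1), the vector $x$ can prescribe the coordinates in $\supp a$. At most $d$ positions of $J$ remain, because the two supports intersect. It suffices to include the unit vectors at those positions among the $\beta^r$.

It follows that some $|J|\times|J|$ minor of $\Phi_{a,b}$ is a nonzero polynomial in the entries of the $\beta^r$. We can therefore choose $\beta^1,\dots,\beta^d$ so that all the maps $\Phi_{a,b}$ are surjective at once. Set
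\[
\beta^{d+1}=-(\beta^1+\dots+\beta^d).
\]

Given distinct $a,b\in\cA$, choose $(x,y)$ with $\Phi_{a,b}(x,y)=(a_i+b_i)_{i\in J}$. The number $a_i+b_i$ is zero at the position where $a$ and $b$ clash. At every other position of $J$, it has the sign of each nonzero member of $\{a_i,b_i\}$. This is where we use that the clash is unique.

In the raising $\cL[\beta^1,\dots,\beta^{d+1}]$, the values of the old forms at
\[
(x,\ y_1+R,\ \dots,\ y_d+R,\ R)
\]
do not depend on $R$, since the $d+1$ vectors $\beta^r$ add up to zero. For large $R$ all the new forms are positive, and this vector is a contact.
\end{proof}

\section{Doubling a layout}\label{sec:doubling}

Raising increases the dimension but not the number of cells. To make up for this, we place a second copy of the layout on the other side of each new hyperplane.

\subsection{Transversals}

Let $1\le k\le d$. A \emph{$k$-transversal} of a layout of dimension $d$ is a subspace $F\subseteq E$ of dimension $k+1$ such that every cell contains a vector of $F$ at which $t$ is positive. By (L2), the whole space $E$ is a $d$-transversal. We write $\sigma$ for a sign in $\{+1,-1\}$.

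\begin{lem}\label{lem:position}
Suppose that $\cL$ has dimension $d$ and a $k$-transversal. Then there are linear automorphisms $\varphi_{+1},\varphi_{-1}$ of $E$ that preserve $t$, a subspace $F'\subseteq E$ of dimension $k+1$, and a linear form $\ell$, with the following properties.
\begin{enumerate}
\item For each $a\in\cA$ and each $\sigma$, there is $x_a^\sigma\in F'$ with
\[
t(x_a^\sigma)=1,\qquad \sigma\,\ell(x_a^\sigma)>0,\qquad \varphi_\sigma(x_a^\sigma)\in C(a).
\]
\item If $d\ge2k$, then for all $a,b\in\cA$, equal or not, there is $x_{a,b}\in E$ with $\varphi_{+1}(x_{a,b})\in C(a)$ and $\varphi_{-1}(x_{a,b})\in C(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $t$ is nonzero on the transversal. We can thus choose coordinates $(u,v,t)\in\R^k\times\R^{d-k}\times\R$ on $E$ in which the transversal is $\{v=0\}$. For each $a$, pick $(u^a,0,1)\in C(a)$. After adding a large multiple of $t$ to the first coordinate, we may assume that $u^a_1>0$ for all $a$. Let $\ell=u_1$.

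If $d<2k$, take $\varphi_\sigma(u,v,t)=(\sigma u,v,t)$, $F'=\{v=0\}$ and $x_a^\sigma=(\sigma u^a,0,1)$.

If $d\ge2k$, write $v=(u',w)\in\R^k\times\R^{d-2k}$. The cells are open and finite in number. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{eq:thin}
(u^a,\pm\varepsilon u^b,0,1)\in C(a)\qquad\text{for all }a,b\in\cA .
\end{equation}
Define
\[
\varphi_{+1}(u,u',w,t)=(u,\varepsilon u',w,t),\qquad
\varphi_{-1}(u,u',w,t)=(-u',\varepsilon u,w,t),
\]
and take
\[
F'=\{u=u',\ w=0\},\quad x_a^\sigma=(\sigma u^a,\sigma u^a,0,1),\quad x_{a,b}=(u^a,-u^b,0,1).
\]
Then
\begin{align*}
\varphi_\sigma(x_a^\sigma)&=(u^a,\sigma\varepsilon u^a,0,1),\\
\varphi_{+1}(x_{a,b})&=(u^a,-\varepsilon u^b,0,1),\\
\varphi_{-1}(x_{a,b})&=(u^b,\varepsilon u^a,0,1),
\end{align*}
and both claims follow from \eqref{eq:thin}.
\end{proof}

\subsection{The doubled layout}

\begin{prop}\label{prop:double}
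Let $\cL$ be a layout of dimension $d$ with $m$ cells and a $k$-transversal. There is a layout $\cD$ of dimension $d+1$ with $2m$ cells such that:
\begin{enumerate}
\item $\cD$ has a $k$-transversal;
\item if $\cL$ is bounded, so is $\cD$;
\item if $d\ge2k$ and $\cL$ can be repaired in $s\ge1$ steps, then $\cD$ can be repaired in $s-1$ steps.
\end{enumerate}
\end{prop}

\begin{proof}
Under the hypothesis of (3), let $\cL[\beta^1,\dots,\beta^s]$ be neighborly, with $s\ge1$ as small as possible. (By Lemma~\ref{lem:persist}, a layout that can be repaired in some number of steps can be repaired in any larger number.) Otherwise, put $\beta^1=0$. Take $\varphi_\sigma$, $F'$ and $\ell$ from Lemma~\ref{lem:position}, and fix $e\in E$ with $t(e)=1$. Let $K$ be a real number. If $\cL$ is bounded, we choose it so that
\begin{equation}\label{eq:K}
K>\sum_{i\in\supp a}c_{a,i}\,a_i\,\beta^1_i\qquad\text{for all }a\in\cA .
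\end{equation}

The layout $\cD$ lives on $E\times\R$, with distinguished form $(x,y)\mapsto t(x)$. Its positions are the pairs $(i,\sigma)$ with $i\in I$, which carry the forms
\[
h_{i,\sigma}(x,y)=h_i\big(\varphi_\sigma(x)-\sigma Kye\big)+\sigma\beta^1_i\,y,
\]
and one further position, which carries the form $y$. For each $a\in\cA$ and each $\sigma$, it has an address $a^\sigma$. This address has entry $a_i$ at $(i,\sigma)$, entry $0$ at $(i,-\sigma)$, and entry $\sigma$ at the last position.

Two addresses $a^\sigma$ and $b^\sigma$ clash only where $a$ and $b$ do. Two addresses $a^{+1}$ and $b^{-1}$ clash only at the last position. So we have an addressing. The linear automorphism
\[
\Psi_\sigma(x,y)=\big(\varphi_\sigma(x)-\sigma Kye,\ \sigma y\big)
\]
of $E\times\R$ pulls the forms of the raising $\cL[\beta^1]$ back to the forms $h_{i,\sigma}$ and $\sigma y$. This gives (L1). Property (L2) will follow from (1).

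(1) For $\delta>0$, the subspace $\{(x,\delta\ell(x)):x\in F'\}$ has dimension $k+1$. It contains the vector $(x_a^\sigma,\delta\ell(x_a^\sigma))$, at which $t=1$ and $\sigma y>0$. As $\delta\to0$, the value of $h_{i,\sigma}$ at this vector tends to $h_i(\varph\sigma(x_a^\sigma))$. By Lemma~\ref{lem:position}(1), the vector lies in $C(a^\sigma)$ for small $\delta$. One value of $\delta$ serves for all the cells.

(2) Since $\varphi_\sigma$ preserves $t$, we have $t(x)=t(\varphi_\sigma(x)-\sigma Kye)+K\sigma y$. Substituting \eqref{eq:bounded}, we get
\[
t(x)=\sum_{i\in\supp a}c_{a,i}\,a_i\,h_{i,\sigma}(x,y)
+\Big(K-\sum_{i\in\supp a}c_{a,i}\,a_i\,\beta^1_i\Big)\,\sigma y .
\]
All the coefficients are positive, by \eqref{eq:K}.

(3) For $2\le r\le s$, let $\gamma^r$ have entry $\beta^r_i$ at both positions $(i,\pm1)$, and entry $0$ at the last position. We claim that $\cD[\gamma^2,\dots,\gamma^s]$ is neighborly.

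Consider first $a^{+1}$ and $b^{-1}$. By Lemma~\ref{lem:position}(2), the vector $(x_{a,b},0)$ is a contact of these addresses in $\cD$. By Lemma~\ref{lem:persist}, they also have a contact in the raising.

Consider next $a^\sigma$ and $b^\sigma$ with $a\ne b$. In $\cD[\gamma^2,\dots,\gamma^s]$, position $(i,\sigma)$ carries the form
\[
h_i\big(\varphi_\sigma(x)-\sigma Kye\big)+\beta^1_i(\sigma y)+\beta^2_iy_2+\dots+\beta^s_iy_s .
\]
The other positions used by the two addresses impose $\sigma y>0$ and $y_2,\dots,y_s>0$. Hence the automorphism
\[
(x,y,y_2,\dots,y_s)\longmapsto(\Psi_\sigma(x,y),y_2,\dots,y_s)
\]
identifies their contacts with the contacts of $a$ and $b$ in $\cL[\beta^1,\dots,\beta^s]$. Such contacts exist by the choice of the $\beta^r$.
\end{proof}

\section{The limit}\label{sec:limit}

All three main theorems rest on the following statement.

\begin{thm}\label{thm:lift}
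Let $\cL$ be a layout of dimension $k$ with $m$ cells. For every $d\ge4k+1$, there is a neighborly layout of dimension $d$ with $2^{d-k}m$ cells. It can be taken bounded if $\cL$ is bounded.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:double} repeatedly, starting from the $k$-transversal $E$ of $\cL$. Each application raises the dimension by one and doubles the number of cells. It also preserves boundedness and the existence of a $k$-transversal.

After $k$ applications, the dimension is $2k$. By Proposition~\ref{prop:repair}, the layout reached can be repaired in $2k+1$ steps. From this point on, Proposition~\ref{prop:double}(3) applies, and each doubling lowers the number of steps by one. After $2k+1$ further doublings we obtain a neighborly layout of dimension $4k+1$.

Finally, a neighborly layout can be repaired in one step. So all the later doublings can be taken neighborly as well.
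\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Proposition~\ref{prop:matrix}, $G_k$ is the largest number of cells of a bounded layout of dimension $k$. Lemma~\ref{lem:dictionary}(2) then gives $S_d\le G_d$, for every $d\ge1$. The other inequality follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:dictionary}(1).
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{thm:limit} from Theorem~\ref{thm:transfer}]
Let $\lambda=\sup_k G_k/2^k$. By Lemma~\ref{lem:perles}, $\lambda\le2$. For each fixed $k$, Theorem~\ref{thm:transfer} gives
\[
\frac{G_k}{2^k}\le\liminf_{d\to\infty}\frac{S_d}{2^d}
\le\limsup_{d\to\infty}\frac{S_d}{2^d}\le\lambda .
\]
Now take the supremum over $k$.
\end{proof}

\begin{cor}\label{cor:consequences}
Let $\lambda=\lim S_d/2^d$.
\begin{enumerate}
\item We have $S_d\le\lambda2^d$ for every $d\ge1$, and $S_d/G_d\to1$.
\item We have $S_d\ge2^{d-k}S_k$ whenever $d\ge4k+1$.
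\item Either $S_d=\lambda2^d$ for all large $d$, or $S_{d+1}>2S_d$ for infinitely many $d$. The first case occurs exactly when the supremum in Theorem~\ref{thm:limit} is attained.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorems~\ref{thm:limit} and~\ref{thm:transfer}, together with $S_d\le G_d\le\lambda2^d$. If $G_k=\lambda2^k$ for some $k$, then Theorem~\ref{thm:transfer} gives $S_d=\lambda2^d$ for all $d\ge4k+1$. Otherwise, $S_d/2^d$ stays strictly below its limit, and so it must increase infinitely often.
\end{proof}

\section{Touching simplices on the sphere}\label{sec:sphere}

Theorem~\ref{thm:lift} does not require boundedness. Without that condition, an optimal layout already exists in dimension one.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The upper bound follows from Lemmas~\ref{lem:dictionary}(2) and~\ref{lem:perles}.

For the lower bound, take $E=\R^2$ with coordinates $(u,t)$, the forms
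\[
h_1=u,\qquad h_2=u-t,\qquad h_3=u+t,
\]
and the addressing
\[
(+1,+1,0),\quad(+1,-1,0),\quad(-1,0,+1),\quad(-1,0,-1).
\]
Property (L1) holds, and the four cells contain $(2,1)$, $(\tfrac12,1)$, $(-\tfrac12,1)$ and $(-2,1)$, respectively. This is a layout of dimension $1$. For $d\ge5$, Theorem~\ref{thm:lift} and Lemma~\ref{lem:dictionary}(1) turn it into $4\cdot2^{d-1}=2^{d+1}$ pairwise touching spherical $d$-simplices.

Consider any family of $2^{d+1}$ such simplices, and a point of the sphere that lies on none of their facet hyperplanes. By the equality case of Lemma~\ref{lem:perles}, its sign vector extends one of the addresses. So the point belongs to the corresponding simplex. These points are dense and the simplices are closed, hence the family covers the sphere. The interiors are pairwise disjoint, since the simplices touch.
\end{proof}

\section{Closing remarks}

The value of $\lambda$ remains open. It lies between $9/8$ and $2$ by \cite{GKP} and \cite{Perles}, and upper bounds proved for addressings apply to it. Theorem~\ref{thm:transfer} reduces any improvement of the lower bound to a finite certificate. For instance, a Graham--Pollak matrix of dimension $3$ with ten rows would give $\lambda\ge5/4$, even though nine tetrahedra cannot pairwise touch. We know of no matrix that beats the ratio $9/8$.

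In the other direction, every upper bound of the form $S_d\le(c+o(1))2^d$ implies $G_k\le c\,2^k$ for every $k$. Obstructions that come from the contacts, such as those that exclude nine tetrahedra, therefore cannot lower the constant. By Theorem~\ref{thm:sphere}, any improvement on the bound of Perles in dimension at least $5$ must use that Euclidean simplices are bounded.

Finally, the matrix of Example~\ref{ex:nine} has nine rows but rank at most eight, since it has eleven columns and its kernel has dimension at least three. This suggests a form of Bagemihl's problem that the example does not refute: does every Graham--Pollak matrix of dimension $k$ have rank at most $2^k$?

\end{document}
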